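\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\gr}{^{\mathrm{gr}}}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\dn}{\mathord{\downarrow}}
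\newcommand{\sGP}{\underline{\operatorname{GP}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}

\title[Higher Grassmannian cluster categories]{Zonotopal tilings and higher Grassmannian cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Grassmannian cluster category is a stably $2$-Calabi--Yau Frobenius category with a cluster-tilting object for each uniform Postnikov diagram. Such diagrams are horizontal sections of tilings of a three-dimensional cyclic zonotope.

In this paper, we extend this categorification to cyclic zonotopes of every odd dimension $2d+1$. For each $k$, $n$ and $d$ we construct an Iwanaga--Gorenstein order whose Gorenstein projective modules form a stably $2d$-Calabi--Yau category, containing a rank one module for each $k$-subset of $\{1,\dots,n\}$. We compute the extension groups between these modules in degrees less than $2d$. We show that the $k$-th level of every fine zonotopal tiling is a $2d$-cluster-tilting object, and that flips of tilings are realised by mutations. The stable category is the higher cluster category of a tensor product of two higher Auslander algebras of type $\mathsf{A}$. The case $d=1$ is the category of Jensen--King--Su, and the case $k=d+1$ is a Frobenius model for the higher cluster category studied by Oppermann--Thomas.
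\end{abstract}

\maketitle

\section{Introduction}

Scott's cluster structure \cite{Sco} on the Grassmannian of $k$-planes in $\CC^n$ is categorified by the category $\CM(C)$ of Jensen--King--Su \cite{JKS}, where $C$ is an order over $Z=\CC[[t]]$. This Frobenius category is stably $2$-Calabi--Yau, and has a rank $1$ module $M_I$ for each $k$-subset $I$ of $[n]=\{1,\dots,n\}$. The labels of a uniform Postnikov diagram give a cluster-tilting object, whose endomorphism algebra is the dimer algebra of the diagram \cite{BKM}. This algebra is internally $3$-Calabi--Yau \cite{Pre3}, and \c{C}anak\c{c}\i--King--Pressland \cite{CKP} describe its rank $1$ modules and their projective resolutions in terms of perfect matchings.

All of this rests on planar combinatorics, which has a natural continuation to higher dimensions. Galashin \cite{Gal} has shown that the label sets of uniform Postnikov diagrams are exactly the $k$-th levels of fine tilings of the three-dimensional cyclic zonotope $\cZ(n,3)$. Fine tilings of the cyclic zonotope $\cZ(n,r)$ are the elements of a higher Bruhat order \cite{MS,Zie}, and so their levels may be regarded as higher-dimensional Postnikov diagrams (see also \cite{OS}).

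On the algebraic side, Oppermann--Thomas \cite{OT} have generalised the case $k=2$, replacing triangulations of a polygon by those of a $2d$-dimensional cyclic polytope and working inside a $2d$-Calabi--Yau category. Seeking a common generalisation of this and the Grassmannian case, McMahon--Williams \cite{MW} have attached collections of subsets to tensor products of higher Auslander algebras, and obtained precluster-tilting subcategories for the associated higher preprojective algebras. As far as we know, no Calabi--Yau category has been available in which all $k$-subsets are objects and all higher-dimensional Postnikov diagrams are cluster-tilting.

We construct such a category for every odd $r=2d+1$. Throughout, we write $\ell=n-k$ and assume that $1\leq d<\min(k,\ell)$.

\subsection{Boundary algebras}
Call a $k$-subset of $[n]$ a \emph{boundary} subset if it is a union of at most $d$ cyclic intervals. These subsets label the vertices of $\cZ(n,2d+1)$ at level $k$. Set
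\[
M_\partial=\bigoplus_{I\text{ boundary}}M_I,\qquad B=\End_C(M_\partial)\op,\qquad N_I=\Hom_C(M_\partial,M_I),
\]
the last for any $k$-subset $I$. When $d=1$, we have $B=C$ and $N_I=M_I$. We write $\GP(B)$ for the category of $X\in\md B$ with $\Ext^i_B(X,B)=0$ for all $i>0$. We write $\mathsf{A}^d_m$ for Iyama's higher Auslander algebra \cite{Iya}, indexed so that $\mathsf{A}^1_m$ is the path algebra of a linear quiver with $m$ vertices.

\begin{introthm}[Proposition~\ref{p:gor}, Theorem~\ref{t:CY}]\label{t:1}
The algebra $B$ is Iwanaga--Gorenstein, and the Frobenius category $\GP(B)$ is stably $2d$-Calabi--Yau. Its stable category is equivalent to the generalised $2d$-Calabi--Yau cluster category of $\mathsf{A}^d_{k-d}\otimes\mathsf{A}^d_{\ell-d}$.
\end{introthm}

\subsection{Extensions between rank one modules}
For $k$-subsets $I$ and $J$ and $s\in\ZZ$, consider the set
\begin{equation}\label{eq:level}
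\bigl\{\,j\in\ZZ/n : |I\cap[j]|-|J\cap[j]|>s\,\bigr\}.
\end{equation}
If it is neither empty nor all of $\ZZ/n$, let $m_s(I,J)$ be the number of its maximal cyclic intervals. Otherwise, put $m_s(I,J)=1$.

\begin{introthm}[Theorems~\ref{t:ext} and \ref{t:tilings}]\label{t:2}
Every $N_I$ lies in $\GP(B)$. For $0<i<2d$ we have $\Ext^i_B(N_I,N_J)=0$ unless $i=d$, and
\[
\dim\Ext^d_B(N_I,N_J)=\sum_{s\in\ZZ}\binom{m_s(I,J)-1}{d}.
\]
\end{introthm}

For $d=1$ this is known \cite{JKS,BB}, and detects weak separation. For $k=d+1$ it is the intertwining rule of \cite{OT}.

\subsection{Tilings and cluster-tilting objects}
A \emph{tiling collection} is the set $\cS$ of $k$-subsets which label vertices of some fine zonotopal tiling of $\cZ(n,2d+1)$. The main result of the paper is the following.

\begin{introthm}[Theorem~\ref{t:tilings}, Corollary~\ref{c:algebras}]\label{t:3}
For every tiling collection $\cS$, the module
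\[
T_\cS=\bigoplus_{I\in\cS}N_I
\]
is a $2d$-cluster-tilting object of $\GP(B)$. A flip of tilings either fixes $T_\cS$, or changes it by $d$ successive mutations at one summand. The algebras $\End_B(T_\cS)\op$ have global dimension at most $2d+1$, and are all derived equivalent.
\end{introthm}

These endomorphism algebras are the higher-dimensional counterparts of dimer algebras. As a combinatorial application, we extend the bound $k\ell+1$ on the size of a weakly separated collection \cite{LZ,Sco} to all $d$, under a hypothesis weaker than separation (Corollary~\ref{c:bound}). We do not classify all cluster-tilting objects of $\GP(B)$, nor do we construct a cluster character on it.

\subsection{Structure of the paper}
In Section~\ref{s:shapes} we describe rank $1$ modules as order ideals in a cylinder, and recall what we need about tilings. Section~\ref{s:ext} contains the computation of extension groups. As in \cite[\S6]{CKP}, the method is to evaluate a complex at one vertex and in one degree, and to recognise the result as the chain complex of a space.

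In Section~\ref{s:res} we resolve the simple modules for the algebra of one particular tiling. Section~\ref{s:indres} transfers this information to $B$, by an argument adapted from \cite[\S4]{Pre}. In Section~\ref{s:CY} we prove the Calabi--Yau property, using the dg quotients of Kalck--Yang \cite{KY}. Finally, in Section~\ref{s:flips}, we pass to arbitrary tilings by means of flips.

\section{Rank one modules and zonotopal tilings}\label{s:shapes}

Modules are left modules, and $D=\Hom_\CC(-,\CC)$. The algebra $C$ is the complete path algebra of the quiver with vertices $\ZZ/n$ and arrows $x_j\colon j-1\to j$ and $y_j\colon j\to j-1$, modulo the relations $xy=yx$ and $y^k=x^\ell$. We write $t=xy$. With the conventions of \cite{CKP}, the module $M_I$ has a copy of $Z$ at each vertex, and $(x_j,y_j)$ acts as $(t,1)$ if $j\in I$ and as $(1,t)$ otherwise. The modules $M_I$ with $I$ a cyclic interval are the indecomposable projectives. Thus $M_\partial$ is a generator, and so $\Hom_C(M_\partial,-)$ is fully faithful.

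\begin{definition}
Let $\XX=\ZZ^2/\ZZ(k,-\ell)$, partially ordered by the image of the product order. Its elements are \emph{cells}. The cell $(a,b)$ lies on the \emph{diagonal} $a-b+\ell\in\ZZ/n$, and we put $t(a,b)=(a-1,b-1)$. A \emph{shape} is a non-empty proper order ideal of $\XX$, and its maximal cells are its \emph{peaks}. We write $\dn U$ for the order ideal generated by $U$.
\end{definition}

Each diagonal is a single $t$-orbit, on which a shape $\lambda$ has a top cell. If the top cell on diagonal $j-1$ is $(a,b)$, then that on diagonal $j$ is either $(a+1,b)$ or $(a,b-1)$. Let $I(\lambda)$ be the set of $j$ for which the first alternative holds. Then $\lambda\mapsto I(\lambda)$ is a bijection from $t$-orbits of shapes to $k$-subsets. There is a peak on diagonal $j$ exactly when $j\in I(\lambda)$ and $j+1\notin I(\lambda)$. In particular, $I(\lambda)$ is a boundary subset if and only if $\lambda$ has at most $d$ peaks.

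For shapes $\lambda$ and $\mu$, the diagonals meeting $\lambda\setminus\mu$ form the set \eqref{eq:level} for $I=I(\lambda)$, $J=I(\mu)$ and some $s$. Replacing $\mu$ by $t\mu$ lowers $s$ by $1$. We say that $R=\lambda\setminus\mu$ \emph{wraps} if it meets every diagonal.

Suppose that $R$ is non-empty and does not wrap. Since $R$ is convex, comparable cells of $R$ are joined by a chain of covering relations inside $R$. It follows that the connected components of the poset $R$ correspond to the $m_s(I,J)$ intervals of \eqref{eq:level}, and that each is isomorphic to a connected skew diagram in $\ZZ^2$.

The completed span $M_\lambda$ of the cells of $\lambda$ is a $C$-module, with $x(a,b)=(a,b-1)$ and $y(a,b)=(a-1,b)$, and it is isomorphic to $M_{I(\lambda)}$. All of these modules are lattices in the same simple $C[t^{-1}]$-module, whose endomorphism ring is $\CC((t))$. Hence
\[
\Hom_C(M_\lambda,M_\mu)=\prod_{s\,:\,t^s\lambda\subseteq\mu}\CC\,t^s .
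\]

Let $\cS$ be a set of $k$-subsets, and put $M_\cS=\bigoplus_{I\in\cS}M_I$ and $A_\cS=\End_C(M_\cS)\op$. Choose a shape for each $I\in\cS$. Then $A_\cS$ is the $t$-adic completion of the graded algebra $A_\cS\gr$ spanned by the maps $t^s$. Graded $A_\cS\gr$-modules are the same as contravariant functors from the poset
\[
\cP_\cS=\{\nu : I(\nu)\in\cS\},
\]
ordered by inclusion, to vector spaces. We write $\cP_\partial$ for the poset attached to the boundary subsets, so that $B$ is the corresponding algebra.

\begin{definition}
For any poset $\cP$ of shapes and any shape $\lambda$, let $L_\lambda$ be the functor on $\cP$ with value $\CC$ at $\nu\subseteq\lambda$ and value $0$ elsewhere, the non-zero maps being identities. It is projective if $\lambda\in\cP$.
\end{definition}

For $\cP=\cP_\cS$, the completion of $L_\lambda$ is $\Hom_C(M_\cS,M_\lambda)$. Completion is exact, and the $i$-th extension group between the completions of $L_\lambda$ and $L_\mu$ is $\prod_s\Ext^i_\cP(L_\lambda,L_{t^s\mu})$.

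We now turn to tilings. Two subsets $I,J\subseteq[n]$ are \emph{$2d$-separated} if there is no sequence $p_1<\dots<p_{2d+2}$ lying alternately in $I\setminus J$ and $J\setminus I$. For $k$-subsets, this implies that $m_s(I,J)\leq d$ for all $s$. The zonotope $\cZ(n,2d+1)$ is the Minkowski sum of $n$ vectors on the moment curve in $\mathbb{R}^{2d+1}$. The vertices of a fine zonotopal tiling are labelled by subsets of $[n]$. We use two known results.

\begin{enumerate}
\item[(Z1)] The vertex sets of fine tilings are exactly the pairwise $2d$-separated families of the maximal possible size, which is $\sum_{i\leq 2d+1}\binom{n}{i}$ \cite[Thm.~2.7]{GP}.
\item[(Z2)] Any two fine tilings are connected by flips \cite[Thm.~4.1(G)]{Zie} (see also \cite[\S3.1]{GP}).
\end{enumerate}

A flip exchanges the two tilings of a subzonotope $\cZ(2d+2,2d+1)$, and has the following effect on vertices. There are disjoint sets $K$ and $P=\{p_1<\dots<p_{2d+2}\}$ such that the vertex $K\cup\{p_1,p_3,\dots\}$ of one tiling is replaced by the vertex $K\cup\{p_2,p_4,\dots\}$ of the other. All other vertices are common to both, and these include all the other sets $K\cup X$ with $X\subseteq P$.

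\begin{lemma}\label{l:tilings}
Every tiling collection contains the boundary subsets, and every $k$-subset lies in some tiling collection. The set
\[
\cS_0=\{I : \text{there are at most $d$ indices $j<n$ with $j\in I$, $j+1\notin I$}\}
\]
of $k$-subsets is a tiling collection.
\end{lemma}

\begin{proof}
A boundary subset is $2d$-separated from every subset, so the first claim follows from (Z1). A subset $I$ is a vertex of the regular tiling defined by generic heights which are negative on $I$ and positive elsewhere.

For the last claim, consider the subsets of all sizes satisfying the condition defining $\cS_0$. There are $\sum_{j\leq d}\binom{n+1}{2j+1}=\sum_{i\leq2d+1}\binom{n}{i}$ of them. They are pairwise $2d$-separated, since in an alternating sequence the set containing $p_1$ would have a descent between $p_{2i-1}$ and $p_{2i}$ for each $i\leq d+1$. Now apply (Z1).
\end{proof}

\section{Extension groups}\label{s:ext}

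Let $V$ be a finite set, and let $(\lambda_\eps)_{\eps\subseteq V}$ be a family of shapes which decrease as $\eps$ increases. Its \emph{cubical complex} has the term $\bigoplus_{|\eps|=r}L_{\lambda_\eps}$ in homological degree $r$, and its differentials are the inclusions, with the usual signs. The value of this complex at $\nu$ is the augmented chain complex of the simplicial complex
\[
\Delta_\nu=\{\eps\subseteq V : \nu\subseteq\lambda_\eps\}.
\]
It is therefore exact at $\nu$ if $\Delta_\nu$ has no faces or is a cone. If $\Delta_\nu=\{\varnothing\}$, its value is $\CC$ in degree $0$.

\begin{lemma}\label{l:koszul}
Let $(R_i)_{i\in V}$ be disjoint, finite, upward closed subsets of a shape $\lambda$, and put $\lambda_\eps=\lambda\setminus\bigcup_{i\in\eps}R_i$. The cubical complex is exact at $\nu$ unless $\nu\subseteq\lambda$ and $\nu$ meets every $R_i$. In that case its value is $\CC$ in degree $0$, and $\nu$ has a peak in every $R_i$.
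\end{lemma}

\begin{proof}
If $\nu\subseteq\lambda$, then $\Delta_\nu$ is the full simplex on $\{i:\nu\cap R_i=\varnothing\}$. If $\nu\cap R_i$ is non-empty, then it is upward closed in $\nu$, and so contains a peak.
\end{proof}

\begin{lemma}\label{l:relative}
Let $\cP$ be a poset of shapes, and $\lambda$ a shape for which $\cP_{\leq\lambda}=\{\nu\in\cP:\nu\subseteq\lambda\}$ is contractible. Then, for any shape $\mu$,
\[
\Ext^i_\cP(L_\lambda,L_\mu)\cong\widetilde{\mathrm{H}}^{i-1}(W),\qquad W=\{\nu\in\cP_{\leq\lambda}:\nu\not\subseteq\mu\},
\]
where $\widetilde{\mathrm{H}}^{-1}(\varnothing)=\CC$.
\end{lemma}

\begin{proof}
The bar resolution of $L_\lambda$ has a summand $L_{\nu_0}$ in degree $p$ for each chain $\nu_0\subsetneq\dots\subsetneq\nu_p$ in $\cP_{\leq\lambda}$. The functor $\Hom(-,L_\mu)$ retains the chains with $\nu_0\subseteq\mu$, which are those not contained in $W$. Thus we obtain the relative cochain complex of the pair $(\cP_{\leq\lambda},W)$.
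\end{proof}

The hypothesis holds for $\cP_\partial$, and for any larger poset $\cP_\cS$, because any two elements of $\cP_{\leq\lambda}$ have a common lower bound.

For a finite poset $R$, let $\cJ(R)$ be the poset of non-empty order ideals of $R$ with at most $d$ maximal elements. Take $\cP=\cP_\partial$ and $R=\lambda\setminus\mu$. Then $\nu\mapsto\nu\cap R$ and $U\mapsto\dn U$ are order-preserving maps between $W$ and $\cJ(R)$, with $(\dn U)\cap R=U$ and $\dn(\nu\cap R)\subseteq\nu$. Comparable maps of posets are homotopic, and so
\begin{equation}\label{eq:WJ}
W\simeq\cJ(R).
\end{equation}

\begin{lemma}\label{l:skeleton}
Let $R$ be a poset with $c\geq1$ components, each a connected skew diagram. Then the reduced cohomology of $\cJ(R)$ is concentrated in degree $d-1$, where it has dimension $\binom{c-1}{d}$.
\end{lemma}

\begin{proof}
An order-preserving map $f$ induces $\cJ(f)\colon U\mapsto\dn f(U)$. This is functorial, and $f\leq g$ implies $\cJ(f)\leq\cJ(g)$. Hence a retraction of $R$ comparable with the identity does not change the homotopy type of $\cJ(R)$. We dismantle each component by such retractions, as in \cite{Sto}.

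Let the component have rows $\{a\}\times[l_a,u_a]$ for $a=1,\dots,r$. The sequences $l_a$ and $u_a$ are weakly decreasing, and $u_{a+1}\geq l_a$. If $r>1$, apply first $(1,b)\mapsto(1,\min(b,u_2))$ and then $(1,b)\mapsto(2,b)$, fixing all other cells. Both are order-preserving retractions comparable with the identity, and together they remove the first row. A single row retracts to its minimum.

We may therefore assume that $R$ is an antichain of size $c$. Then $\cJ(R)$ is the face poset of the $(d-1)$-skeleton of a simplex with $c$ vertices, whose cohomology is as stated.
\end{proof}

\begin{proposition}\label{p:graded-ext}
Let $\cP=\cP_\partial$ and $R=\lambda\setminus\mu$.
\begin{enumerate}
\item If $R$ is empty, then $\Ext^i_\cP(L_\lambda,L_\mu)=0$ for $i>0$.
\item If $R$ does not wrap and has $c\geq1$ components, then $\Ext^*_\cP(L_\lambda,L_\mu)$ is concentrated in degree $d$, where it has dimension $\binom{c-1}{d}$.
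\item If $R$ wraps, then $\Ext^i_\cP(L_\lambda,L_\mu)=0$ for $i<2d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) follow from Lemmas~\ref{l:relative} and \ref{l:skeleton} and \eqref{eq:WJ}. We prove (3) by induction on $|R|$. If $\lambda$ has at most $d$ peaks, then $L_\lambda$ is projective and $\Hom(L_\lambda,L_\mu)=0$, as required.

Otherwise, apply Lemma~\ref{l:koszul} to $d+1$ peaks of $\lambda$, all of which lie in $R$. The cubical complex is exact on $\cP_\partial$. So it suffices to prove, for non-empty $\eps$, that
\[
\Ext^i_\cP(L_{\lambda_\eps},L_\mu)=0\quad\text{for } i<2d-|\eps|+1.
\]
If $\lambda_\eps\setminus\mu$ wraps, this holds by induction. If not, then $\lambda_\eps\setminus\mu$ misses at most $|\eps|$ diagonals, and so has at most $|\eps|$ components. It is non-empty, because $n>d+1$. By (2), all the extension groups vanish when $|\eps|\leq d$, while those of degree less than $d$ vanish when $|\eps|=d+1$.
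\end{proof}

Taking the product over the shapes $t^s\mu$ gives the following.

\begin{theorem}\label{t:ext}
For $0<i<2d$, the group $\Ext^i_B(N_I,N_J)$ vanishes unless $i=d$, in which case it has dimension $\sum_s\binom{m_s(I,J)-1}{d}$.\qed
\end{theorem}

\section{A projective resolution}\label{s:res}

In this section we study the algebra $A=A_{\cS_0}$. Its poset $\cQ=\cP_{\cS_0}$ consists of the shapes with at most $d$ peaks off diagonal $0$.

Let $o$ be the cell $(0,\ell)=(k,0)$, which lies on diagonal $0$. The cells which are neither below $o$ nor above $t^{-1}o$ form the rectangle $\square=[1,k]\times[1,\ell]$. Hence each shape is uniquely of the form $t^s\hat\alpha$, where $\hat\alpha=\dn o\cup\alpha$ for a Young diagram (that is, an order ideal) $\alpha\subseteq\square$. The peaks of $\hat\alpha$ off diagonal $0$ are the corners of $\alpha$. The cell $o$ is also a peak exactly when $\alpha\subseteq[1,k-1]\times[1,\ell-1]$.

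Let $\cY$ be the poset of diagrams with at most $d$ corners, which we regard as a subposet of $\cQ$ via $\alpha\mapsto\hat\alpha$. A diagram is determined by the set of first coordinates and the set of second coordinates of its corners, so
\begin{equation}\label{eq:count}
|\cS_0|=|\cY|=\sum_{j=0}^d\binom{k}{j}\binom{\ell}{j}.
\end{equation}
Call $\alpha\in\cY$ \emph{internal} if $I(\hat\alpha)$ is not a boundary subset. This means that $\alpha$ has exactly $d$ corners and lies in $[1,k-1]\times[1,\ell-1]$.

Let $\alpha'$ be obtained from $\alpha$ by deleting the first row and column and translating by $(-1,-1)$, and let $\alpha^{(j)}$ be the result of doing this $j$ times. Then $t^j\hat\alpha\subseteq\hat\beta$ if and only if $j\geq0$ and $\alpha^{(j)}\subseteq\beta$. We grade $A\gr$ using the shapes $\hat\alpha$. Its degree $0$ part $H$ is the incidence algebra of $\cY$, and its degree $1$ part $\Theta$ satisfies
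\[
(\Theta\otimes_HX)(\alpha)=X(\alpha')
\]
for every $H$-module $X$, as one sees by taking $X$ projective. Thus $\Theta$ is projective as a right $H$-module, and $A\gr$ is the tensor algebra $\mathrm{T}_H(\Theta)$. In particular, any $H$-module $X$, viewed as an $A\gr$-module in degree $0$, fits into an exact sequence
\begin{equation}\label{eq:standard}
0\to A\gr\otimes_H\Theta\otimes_HX\to A\gr\otimes_HX\to X\to0.
\end{equation}

We write $L_\beta$ for the $H$-module $L_{\hat\beta}$, and $S_\alpha$ for the simple module at $\alpha\in\cY$. If $\beta$ has corners $(a_i,b_i)$ for $1\leq i\leq q$, with $a_i$ increasing, then we put
\begin{equation}\label{eq:rectangles}
R_i(\beta)=(a_{i-1},a_i]\times(b_{i+1},b_i],
\end{equation}
where $a_0=b_{q+1}=0$. These rectangles are disjoint and upward closed in $\beta$. Removing a non-empty family of them leaves a diagram with fewer than $q$ corners. Indeed, no new non-zero row length is created, and the length $b_i$ disappears for the least $i$ in the family.

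\begin{proposition}\label{p:H}
We have $\pd_HL_\beta\leq d$ for every diagram $\beta\subseteq\square$, and $\gldim H\leq2d$.
\end{proposition}

\begin{proof}
If $\beta$ has at most $d$ corners, then $L_\beta$ is projective. If it has exactly $d+1$, then Lemma~\ref{l:koszul} applied to the rectangles \eqref{eq:rectangles} gives a projective resolution of length $d$.

If $\beta$ has at least $d+2$ corners, then we may add $d+1$ cells to it, each between two consecutive corners. Apply Lemma~\ref{l:koszul} to these cells of the enlarged diagram. We obtain an exact sequence $0\to L_\beta\to X_d\to\dots\to X_0\to0$, in which each $X_r$ is a sum of modules $L_\gamma$ with $\gamma\supsetneq\beta$. Thus $\pd L_\beta\leq d$ by descending induction on $|\beta|$.

Finally, applying Lemma~\ref{l:koszul} to the corners of $\alpha\in\cY$ gives a resolution of $S_\alpha$, of length at most $d$, by sums of modules $L_\beta$. So $\pd S_\alpha\leq 2d$.
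\end{proof}

Now let $\alpha$ have exactly $d$ corners $(a_i,b_i)$. For $\eps=(\eps_1,\eps_1',\dots,\eps_d,\eps_d')\in\{0,1\}^{2d}$, put
\[
\alpha_\eps=\bigcup_{i=1}^d\,[1,a_i-\eps_i]\times[1,b_i-\eps_i']\in\cY,
\]
and let $\xi_\alpha$ be the cubical complex of this family. If $\alpha$ is internal, let $\alpha^+$ be the diagram with corners $(a_i+1,b_i+1)$. This is the only $\nu\in\cY$ with $\nu'=\alpha$, so that $\Theta\otimes_HS_\alpha=S_{\alpha^+}$.

\begin{proposition}\label{p:cube}
The complex $\xi_\alpha$ is a projective resolution of the $H$-module $S_\alpha$. If $\alpha$ is internal and $\nu\in\cY$, then $\Ext^i_H(S_{\alpha^+},L_\nu)$ is $\CC$ when $i=2d$ and $\nu=\alpha$, and is zero otherwise.
\end{proposition}

\begin{proof}
Let $\nu\in\cY$ with $\nu\neq\alpha$. Since $\nu$ has at most $d$ corners, either some $a_i$ is not the first coordinate of a corner of $\nu$, or some $b_i$ is not the second coordinate of one. By symmetry, assume the former.

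Then changing $\eps_i$ does not affect whether $\alpha_\eps$ contains the corners of $\nu$, and so $\xi_\alpha$ is exact at $\nu$. Since also $\Delta_\alpha=\{\varnothing\}$, the first claim follows.

The complex $\Hom_H(\xi_{\alpha^+},L_\nu)$ has a basis indexed by those $\eps$ for which $\nu$ contains all the cells $(a_j+1-\eps_j,b_j+1-\eps_j')$. By our assumption, rows $a_i$ and $a_i+1$ of $\nu$ have the same length. So this condition is independent of $\eps_i$, and the complex is exact. For $\nu=\alpha$, the condition holds only for $\eps=(1,\dots,1)$.
\end{proof}

\begin{theorem}\label{t:res}
We have $\gldim A\leq2d+1$. If $\alpha$ is internal, then $\Ext^i_A(S_\alpha,A)=0$ for $i\neq2d+1$, and $\Ext^{2d+1}_A(S_\alpha,A)$ is the simple right module at $\alpha$. As a graded module, the latter is supported at the shape $t\hat\alpha$.
\end{theorem}

\begin{proof}
The simple $A$-modules are the $S_\alpha$, and $A\gr\otimes_H-$ is exact. So the first claim follows from \eqref{eq:standard} and Proposition~\ref{p:H}.

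Let $\alpha$ be internal. We have $(\alpha^+_\eps)'=\alpha_\eps$, and so $t\widehat{\alpha^+_\eps}\subseteq\widehat{\alpha_\eps}$. By \eqref{eq:standard} and Proposition~\ref{p:cube}, the graded module $S_\alpha$ is resolved by the cone of the map
\[
A\gr\otimes_H\xi_{\alpha^+}\to A\gr\otimes_H\xi_\alpha
\]
given by these inclusions, the first complex being generated in degree $1$.

Apply $\Hom(-,L_\lambda)$ to this map, where $\lambda=t^s\hat\nu\in\cQ$. If $s\geq2$, then both terms vanish. If $s\leq0$, then we get an isomorphism, because $t\widehat{\alpha^+_\eps}\subseteq\lambda$ and $\widehat{\alpha_\eps}\subseteq\lambda$ are both equivalent to $(\alpha_\eps)^{(-s)}\subseteq\nu$. If $s=1$, then only $\Hom_H(\xi_{\alpha^+},L_\nu)$ survives, and its cohomology is given by Proposition~\ref{p:cube}.
\end{proof}

\section{Induction and restriction}\label{s:indres}

Let $e\in H\subseteq A$ be the sum of the idempotents at the boundary subsets. Then $eAe=B$ and $eA=T_{\cS_0}$, which we abbreviate to $T$. The algebra $\bar A=A/AeA$ is finite-dimensional, since a sufficiently high power of $t$ lies in $AeA$. Its simple modules are the $S_\alpha$ for internal $\alpha$.

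Since $A$ is Noetherian of finite global dimension, $\RHom_A(-,A)$ is a duality of bounded derived categories. By Theorem~\ref{t:res}, it restricts to an exact duality
\begin{equation}\label{eq:E}
E=\Ext^{2d+1}_A(-,A)\colon\md\bar A\to\md\bar A\op,
\end{equation}
and the analogue of that theorem holds for right modules. The same is true for graded modules.

\begin{proposition}\label{p:gor}
The algebra $B$ has injective dimension at most $2d+1$ on each side. The module $T$ lies in $\GP(B)$, and
\[
\add T=\{X\in\GP(B):\Ext^i_B(T,X)=0\text{ for }0<i<2d\}.
\]
\end{proposition}

\begin{proof}
For $N\in\md A$, let $Y$ be the cone of the counit $Ae\Lten_BeN\to N$. Its cohomology groups lie in $\md\bar A$, and vanish in positive degrees. Thus Theorem~\ref{t:res} implies that $\RHom_A(Y,Ae)=0$, and that $\Ext^i_A(Y,A)=0$ for $i\leq2d$. By adjunction,
\begin{align*}
\Ext^i_A(N,Ae)&\cong\Ext^i_B(eN,B)\quad\text{for all }i,\\
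\Ext^i_A(N,A)&\cong\Ext^i_B(eN,T)\quad\text{for }i<2d.
\end{align*}
Every object of $\md B$ is of the form $eN$, so the first isomorphism bounds the injective dimension of $B$ on the left. The same argument applies on the right. Taking $N=A$ shows that $T\in\GP(B)$ and that $\Ext^i_B(T,T)=0$ for $0<i<2d$.

In particular, $B$ is Iwanaga--Gorenstein, and so $\GP(B)$ is a Frobenius category \cite{Buc}. Let $X\in\GP(B)$ have $\Ext^i_B(T,X)=0$ for $0<i<2d$. Choose conflations $X^j\to P^j\to X^{j+1}$ in $\GP(B)$, with $X^0=X$ and $P^j$ projective. Then $\Ext^1_B(T,X^j)\cong\Ext^{j+1}_B(T,X)=0$ for $j\leq2d-2$. Writing $F=\Hom_B(T,-)$, we deduce that
\[
0\to FX\to FP^0\to\dots\to FP^{2d}
\]
is exact. The $FP^j$ are projective and $\gldim A\leq2d+1$, so $FX$ is projective. Hence $X=eFX\in\add T$.
\end{proof}

\section{The Calabi--Yau property}\label{s:CY}

The algebra $\mathsf{A}^d_m$ has the following description \cite[\S3]{OT}. Its vertices are the $d$-subsets $\{u_1<\dots<u_d\}$ of $[m+d-1]$. It has a basis consisting of the pairs $(u,v)$ with
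\[
u_1\leq v_1<u_2\leq v_2<\dots<u_d\leq v_d.
\]
The product of $(u,v)$ and $(v,w)$ is $(u,w)$ if this pair is in the basis, and is zero otherwise. Put $\Lambda=H/HeH$.

\begin{lemma}\label{l:Lambda}
We have $\Lambda\cong\mathsf{A}^d_{k-d}\otimes\mathsf{A}^d_{\ell-d}$. The left $H$-module $HeH$ has a finite resolution by modules in $\add He$. Every automorphism of $\Lambda$ fixing the vertex idempotents is inner.
\end{lemma}

\begin{proof}
Let $\alpha$ be internal, and apply Lemma~\ref{l:koszul} to the $d$ rectangles $R_i(\alpha)$. The resulting complex has $L_\alpha$ in degree $0$. Its other terms lie in $\add He$, because their diagrams have fewer than $d$ corners. It resolves a module supported on those $\nu$ having one corner in each $R_i(\alpha)$. Such $\nu$ are internal, so this module is $L_\alpha/HeL_\alpha=\Lambda e_\alpha$.

This proves the second claim. It also proves the first, since by \eqref{eq:rectangles} the condition on $\nu$ is the displayed interlacing condition, imposed separately on the first and on the second coordinates of the corners.

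Under coordinatewise comparison of corners, the internal diagrams form a distributive lattice. The algebra $\Lambda$ is generated by the idempotents together with the covering relations, each of which raises one coordinate by $1$. An automorphism fixing the idempotents multiplies each covering relation by a scalar.

The two paths around a diamond in the lattice are equal and non-zero in $\Lambda$. Indeed, if $u_r$ can be raised by itself, then $u_r+1<u_{r+1}$, so the top and bottom of the diamond interlace. Thus the scalars along the two paths have the same product. Any two saturated chains with the same endpoints are related by diamonds, so the scalars form a coboundary, and the automorphism is inner.
\end{proof}

The second claim of the lemma says that the ideal $HeH$ is stratifying. Thus $\Lambda\Lten_H\Lambda\cong\Lambda$, and $\Lambda$ is also the derived quotient of $H$ by $e$. In particular, $\gldim\Lambda\leq\gldim H\leq2d$.

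\begin{proposition}\label{p:bimodule}
The complex $\bar\Theta=\Lambda\Lten_H\Theta\Lten_H\Lambda$ is isomorphic to $\RHom_\Lambda(D\Lambda,\Lambda)[2d]$ in the derived category of $\Lambda$-bimodules.
\end{proposition}

\begin{proof}
View $M\in\md\Lambda$ as a graded $A\gr$-module in degree $0$. By Theorem~\ref{t:res}, the module $E(M)$ from \eqref{eq:E} is supported on the shapes $t\hat\nu$ with $\nu$ internal. So $E$ restricts to an exact duality $\md\Lambda\to\md\Lambda\op$, and $DE$ is an autoequivalence of $\md\Lambda$ fixing each simple module. As $\Lambda$ is basic, this autoequivalence is induced by an automorphism fixing the vertex idempotents. By Lemma~\ref{l:Lambda}, we conclude that $E\cong D$ on $\md\Lambda$.

Applying $\Hom(-,L_{t\hat\nu})$ to \eqref{eq:standard} gives
\[
\Ext^{i+1}_{A\gr}(M,L_{t\hat\nu})\cong\Ext^i_H(\Theta\otimes_HM,L_\nu),
\]
naturally in $M$ and $\nu\in\cY$. Thus $\RHom_H(\Theta\otimes_HM,H)\cong DM[-2d]$, naturally in $M$. Taking $M=\Lambda$, and using that $\Lambda\Lten_H\Lambda\cong\Lambda$, we find isomorphisms of bimodule complexes
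\[
\RHom_\Lambda(\bar\Theta,\Lambda)\cong\RHom_H(\Theta\otimes_H\Lambda,H)\Lten_H\Lambda\cong D\Lambda[-2d].
\]
The result follows by dualising again, since $\RHom_{\Lambda\op}(D\Lambda,\Lambda)$ and $\RHom_\Lambda(D\Lambda,\Lambda)$ are both the inverse dualising complex of $\Lambda$.
\end{proof}

The derived tensor algebra $\Pi$ of $\RHom_\Lambda(D\Lambda,\Lambda)[2d]$ over $\Lambda$ is Keller's $(2d+1)$-Calabi--Yau completion of $\Lambda$. It is homologically smooth and bimodule $(2d+1)$-Calabi--Yau \cite{Kel}. If its cohomology is concentrated in non-positive degrees and is finite-dimensional in degree $0$, then the generalised cluster category $\per\Pi/\mathrm{D}_{\mathrm{fd}}(\Pi)$ is Hom-finite and $2d$-Calabi--Yau, by results of Amiot and Guo \cite{Ami}, \cite[Thm.~2.2]{Guo}.

\begin{theorem}\label{t:CY}
There is a triangle equivalence $\sGP(B)\simeq\per\Pi/\mathrm{D}_{\mathrm{fd}}(\Pi)$. In particular, $\sGP(B)$ is Hom-finite and $2d$-Calabi--Yau, and $T$ is a $2d$-cluster-tilting object.
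\end{theorem}

\begin{proof}
Let $\Gamma$ be the derived quotient of $A$ by $e$. This is the universal dg algebra under $A$ in whose cohomology $e$ vanishes \cite{BCL}. As a bimodule complex it is the cone of $Ae\Lten_BeA\to A$, so it is non-positive with $\mathrm{H}^0\Gamma=\bar A$.

We first identify $\Gamma$ with $\Pi$. The derived quotient of $A\gr$ has cohomology groups which are finitely generated graded $\CC[t]$-modules. They are torsion, because $A\gr[t^{-1}]$ is a matrix algebra over $\CC[t^{\pm1}]$, in which $e$ is a full idempotent. So they are unchanged by completion, and $\Gamma$ is also the derived quotient of $A\gr=\mathrm{T}_H(\Theta)$.

This tensor algebra is already derived, since $\Theta$ is projective on one side. Thus a morphism from it to a dg algebra consists, up to homotopy, of a morphism from $H$ together with a map of $H$-bimodules from $\Theta$. Such a morphism kills $e$ exactly when the morphism from $H$ factors through the derived quotient $\Lambda$. In that case the bimodule map is equivalent to a map of $\Lambda$-bimodules from $\bar\Theta$. Hence $\Gamma$ is the derived tensor algebra of $\bar\Theta$ over $\Lambda$, and so $\Gamma\simeq\Pi$ by Proposition~\ref{p:bimodule}.

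We now use \cite[\S\S2--3]{KY}. Since $A$ is Noetherian of finite global dimension, restriction to $B$ induces an equivalence
\[
\bigl(\per A/\thick(Ae)\bigr)\big/\thick(\md\bar A)\simeq\mathrm{D}^b(\md B)/\per B,
\]
and the right-hand side is $\sGP(B)$ by \cite{Buc}. Moreover, $\Gamma\Lten_A-$ is an equivalence up to direct summands from $\per A/\thick(Ae)$ to $\per\Gamma$, identifying $\thick(\md\bar A)$ with $\mathrm{D}_{\mathrm{fd}}(\Gamma)$. We obtain the claimed equivalence up to direct summands. It is an equivalence because $\sGP(B)$ is Krull--Schmidt, $B$ being finitely generated over $Z$.

Finally, by Calabi--Yau duality, the groups $\Ext^i_B(T,X)$ vanish for $0<i<2d$ if and only if the groups $\Ext^i_B(X,T)$ do. So $T$ is $2d$-cluster-tilting by Proposition~\ref{p:gor}.
\end{proof}

\section{Flips and mutations}\label{s:flips}

We recall Iyama--Yoshino's mutation theorem \cite[Thm.~5.1]{IY}, in the form in which we need it. Let $U\oplus X$ be a $2d$-cluster-tilting object of $\GP(B)$ with $B\in\add U$, and let $X'$ be the kernel of a right $\add U$-approximation of $X$. Then $U\oplus X'$ is again $2d$-cluster-tilting, and is called the \emph{mutation} of $U\oplus X$ at $X$. This applies to $\GP(B)$ by Theorem~\ref{t:CY}.

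\begin{theorem}\label{t:tilings}
For each tiling collection $\cS$, the module $T_\cS$ is a $2d$-cluster-tilting object of $\GP(B)$. In particular, $N_I\in\GP(B)$ for every $k$-subset $I$. If $\cS'$ is obtained from $\cS$ by a flip replacing $J$ by $I$, then $T_{\cS'}$ is obtained from $T_\cS$ by $d$ successive mutations at $N_J$, up to multiplicities of summands.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:CY}, Lemma~\ref{l:tilings} and (Z2), it suffices to prove the last statement, assuming that $T_\cS$ is a cluster-tilting object of $\GP(B)$. Let $K$ and $P$ be as in the description of the flip, and let $U=\bigoplus_{G\in\cS\cap\cS'}N_G$. By Lemma~\ref{l:tilings}, we have $B\in\add U$.

The function $j\mapsto|J\cap[j]|-|I\cap[j]|$ takes two consecutive values, each on $d+1$ cyclic intervals. We may therefore choose shapes $\mu\subseteq\lambda$ with $I(\lambda)=J$ and $I(\mu)=I$, such that $\lambda\setminus\mu$ does not wrap and has $d+1$ components $R_0,\dots,R_d$. Removing one of these components from $\lambda$ replaces an element of $J\cap P$ by the cyclically next element of $P$. Hence the shapes $\lambda_\eps$ of Lemma~\ref{l:koszul}, other than $\lambda$ and $\mu$, have labels of the form $K\cup X$ lying in $\cS\cap\cS'$. The cubical complex thus gives a complex of $B$-modules
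\begin{equation}\label{eq:exchange}
0\to N_I\to U_d\to\dots\to U_1\to N_J\to0,
\end{equation}
with $U_r\in\add U$.

We claim that the cubical complex is exact at every shape $\nu$ with $I(\nu)\in\cS\cap\cS'$. If not, then $\nu\subseteq\lambda$ meets every $R_i$, by Lemma~\ref{l:koszul}. Then $\nu\setminus\mu$ does not wrap and has at least $d+1$ components. This contradicts (Z1), because $I(\nu)$ and $I$ both lie in $\cS'$.

Since $\Hom_C(M_\partial,-)$ is fully faithful, the claim says that \eqref{eq:exchange} becomes exact on applying $\Hom_B(U,-)$. In particular, it is exact. It therefore splits into short exact sequences $0\to X_r\to U_r\to X_{r-1}\to0$, with $X_0=N_J$ and $X_d=N_I$, in which each epimorphism is a right $\add U$-approximation. Applying the mutation theorem $d$ times completes the proof.
\end{proof}

This completes the proof of Theorem~\ref{t:2}. For Theorem~\ref{t:3}, it remains to consider the algebras $\End_B(T_\cS)\op$, which are the algebras $A_\cS$ of Section~\ref{s:shapes}.

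\begin{corollary}\label{c:algebras}
For every tiling collection $\cS$, the algebra $A_\cS$ has global dimension at most $2d+1$, and is derived equivalent to $A$.
\end{corollary}

\begin{proof}
Any $N\in\md A_\cS$ is the cokernel of $\Hom_B(T_\cS,f)$ for some map $f$ in $\add T_\cS$. Put $X_0=\ker f$, and let $X_{j+1}$ be the kernel of a right $\add T_\cS$-approximation of $X_j$. By induction, $\Ext^i_B(T_\cS,X_j)=0$ for $1\leq i\leq j\leq2d-1$. Moreover, $X_{2d-1}$ is joined to the cokernel of $f$ by an exact sequence with $2d+1$ middle terms in $\GP(B)$, so it lies in $\GP(B)$ by Proposition~\ref{p:gor}. Hence $X_{2d-1}\in\add T_\cS$, and $\pd N\leq2d+1$.

For the second claim, we show that $V_\cS=\Hom_C(M_{\cS_0},M_\cS)$ is a tilting $A$-module. Its endomorphism algebra is $A_\cS$, since $M_{\cS_0}$ is a generator. Let $\lambda$ and $\mu$ have labels in $\cS$, with $R=\lambda\setminus\mu$ non-empty, and apply Lemma~\ref{l:relative} with $\cP=\cQ$. Suppose first that $R$ meets diagonal $0$, with top cell $c$ on that diagonal. Then $W$ is contractible, via $\nu\subseteq\nu\cup\dn c\supseteq\dn c$. Otherwise $W\simeq\cJ(R)$ as in \eqref{eq:WJ}, and this is acyclic by Lemma~\ref{l:skeleton}, because $R$ has at most $d$ components. Hence $\Ext^i_A(V_\cS,V_\cS)=0$ for $i>0$.

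Now consider a flip, as in the proof of Theorem~\ref{t:tilings}. Interchanging $I$ and $J$ replaces the set of diagonals meeting $\lambda\setminus\mu$ by its complement, so we may assume that this set does not contain $0$. The cubical complex is then exact on $\cQ$, by Lemma~\ref{l:koszul}. Hence $\thick(V_\cS)$ is invariant under flips, and equals $\thick(V_{\cS_0})=\per A$. The derived equivalence follows from \cite{Ric}.
\end{proof}

We end with the combinatorial application. It is proved by the usual linear algebra method, applied to the Euler form of $H$.

\begin{corollary}\label{c:bound}
Let $\mathcal{F}$ be a family of Young diagrams in a $k\times\ell$ rectangle, such that $\alpha\setminus\beta$ has at most $d$ components for all $\alpha,\beta\in\mathcal{F}$. Then
\[
|\mathcal{F}|\leq\sum_{j=0}^d\binom{k}{j}\binom{\ell}{j}.
\]
In particular, this bounds the size of any set of $k$-subsets with $\Ext^d_B(N_I,N_J)=0$ for all pairs $I$, $J$ in the set. Every tiling collection attains the bound.
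\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:relative} to $\cP=\cY$, which has the minimal element $\varnothing$. As in \eqref{eq:WJ}, we have $W\simeq\cJ(\alpha\setminus\beta)$. So by Lemma~\ref{l:skeleton}, for $\alpha,\beta\in\mathcal{F}$ the Euler form $\chi(L_\alpha,L_\beta)$ is $1$ if $\alpha\subseteq\beta$, and $0$ otherwise. This matrix is unitriangular, and so the classes $[L_\alpha]$ are linearly independent in $\mathrm{K}_0(\md H)$. The rank of this group is given by \eqref{eq:count}.

The second statement follows from the first and Theorem~\ref{t:ext}. The third holds because flips preserve the size of a tiling collection.
\end{proof}

\begin{remark}
For $d\geq2$, the vanishing of $\Ext^d$ is strictly weaker than $2d$-separation. For example, take $d=2$, $n=8$, $I=\{1,3,4,6\}$ and $J=\{2,5,7,8\}$. Then $m_s(I,J)\leq2$ for all $s$, so $N_I\oplus N_J$ has no self-extensions in degrees $1$, $2$ and $3$. On the other hand, the sequence $1,2,3,5,6,7$ alternates between $I$ and $J$. Thus not every rigid sum of modules $N_I$ is a summand of some $T_\cS$. We do not know whether the objects $T_\cS$ are the only cluster-tilting objects all of whose summands are of the form $N_I$.
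\end{remark}

\end{document}
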